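# The conjugator length function of a fibre product of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a fibre product of two torsion-free hyperbolic groups over a finitely presented group $Q$. We determine the intrinsic and relative conjugator length functions of $P$ in terms of $Q$ alone. When $Q$ is infinite with uniformly quasigeodesic cyclic subgroups, we prove $\mathrm{CL}_P(n)\simeq\delta_Q(n)+n^2$. This closes the gap in Bridson's estimate $\delta_Q(n)\preceq \mathrm{CL}_P(n)\preceq\delta_Q(n^2)$. We also sharpen his realisation theorem for finitely presented fibre products.

## 1. Introduction

For a finitely generated group $P$, let $\mathrm{CL}_P(n)$ be the least $N$ such that any conjugate $U,V\in P$ with $|U|_P+|V|_P\le n$ have a conjugator of $P$-length at most $N$. For $P<\Gamma$, define $\mathrm{CL}_P^\Gamma$ in the same way, but measure $U$ and $V$ in $\Gamma$. We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\simeq g$ if $f\preceq g\preceq f$.

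The Dehn function of $Q$ is denoted $\delta_Q$. It is *standard* if it is equivalent to that of a group of type $\mathrm F_3$. The group $Q$ has *uniformly quasigeodesic cyclics* (UQC) if there is $\lambda>0$ with $|q^k|\ge\lambda|k|$ for all $q\ne1$ and all $k$.

### Previous results

Let $G$ be torsion-free hyperbolic and let $P<G\times G$ be the fibre product of an epimorphism onto a finitely presented group $Q$. Bridson's rel-cyclics Dehn function $\delta^c_Q(n)$ is the maximum of $\mathrm{Area}(wu^{-p})+n|p|$ over words with $|u|+|w|\le n$ and $w=_Qu^p$, where $|p|$ is least possible. His main theorem [B, Theorem B] states that
$$\delta_Q\preceq \mathrm{CL}_P\preceq \mathrm{CL}_P^{G\times G}\preceq\delta_Q^c. \tag{1}$$
It also gives $\delta_Q^c\preceq n\,\mathrm{CL}_P^{G\times G}$ if $Q$ is torsion-free, and $\delta^c_Q\simeq \mathrm{CL}_P^{G\times G}$ if $Q$ has UQC and $\mathrm{CL}_P^{G\times G}\succeq n^2$. He deduces two consequences [B, Corollary C and Theorem F]:

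- If $Q$ has UQC, then $\delta_Q(n)\preceq \mathrm{CL}_P(n)\preceq\delta_Q(n^2)$. He raises the problem of closing this gap.
- For each standard Dehn function $\delta$, some finitely presented fibre product satisfies $n\delta(n)\preceq \mathrm{CL}_P(n)\preceq n^2\delta(n^2)^2$.

These are the best general estimates for fibre products known to me; see also the survey [BRS]. Bridson and Riley [BR] applied them to hydra groups and obtained fibre products with $A_k(n)\preceq \mathrm{CL}_P(n)\preceq A_k(n^2)$, where $A_k$ is the $k$-th Ackermann function. The special case of free factors and $Q=\mathbb Z$ overlaps with the computation of conjugator length in Bestvina–Brady groups [GM].

Outside the class of fibre products, Gillis and Wagner [GW] used $S$-machines to realise every Dehn function as the conjugator length function of a finitely presented group. See [GMO, V] for finitely generated groups and [DV] for nilpotent groups.

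### New results

Fix a finite presentation of $Q$. For words $u,w$ with $w\in\langle u\rangle$ in $Q$, put
$$\mathrm{cost}_n(u,w)=\min\{\mathrm{Area}(wu^{-p})+n|p| : w=_Qu^p\}.$$
With $[u,w]=uwu^{-1}w^{-1}$, define
$$\rho_Q(n)=\max\{\mathrm{cost}_n(u,w): |u|+|w|\le n\},$$
$$\tau_Q(n)=\max\{\mathrm{cost}_n(u,w): |u|+|w|+\mathrm{Area}([u,w])\le n\}.$$

In Theorems A and B, the groups $G_1,G_2$ are torsion-free hyperbolic, $f_i:G_i\to Q$ are non-injective epimorphisms onto a finitely presented group, and
$$P=\{(g_1,g_2): f_1(g_1)=f_2(g_2)\}.$$
(If some $f_i$ is injective, then $P$ is hyperbolic and undistorted, and both functions are at most linear.)

**Theorem A.** *We have*
$$\mathrm{CL}_P\simeq\tau_Q\qquad\text{and}\qquad \mathrm{CL}_P^{G_1\times G_2}\simeq\rho_Q .$$
*In particular, both functions depend only on $Q$. If $Q$ is torsion-free, or its torsion elements have bounded order, then $\mathrm{CL}_P^{G_1\times G_2}\simeq\delta^c_Q$.*

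**Theorem B.** *Suppose $Q$ has an element of infinite order, and there is an integer $K$ such that each $q\in Q$ either has order at most $K$ or satisfies $|q^k|\ge|k|/K$ for all $k$. Then*
$$\mathrm{CL}_P(n)\simeq\delta_Q(n)+n^2 .$$
*In particular, this holds for every infinite $Q$ with UQC.*

For example, the Bridson–Riley groups satisfy $\mathrm{CL}_P\simeq A_k$ for $k\ge2$. Section 4 also shows that each of the first two inequalities in (1) can be strict.

**Theorem C.** *Let $\delta\succeq n^2$ be a standard Dehn function.*

1. *There are a torsion-free hyperbolic group $H$ and a finitely presented fibre product $P<H\times H$ with*
$$n\,\delta(n)\preceq \mathrm{CL}_P(n)\preceq n\,\delta(n)\log\delta(n).$$
2. *If $\delta\preceq2^n$ and $\delta$ is equivalent to a superadditive function, then there is a finitely presented fibre product of the same kind with $\mathrm{CL}_P(n)\simeq n^2\delta(n)$.*

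Part 1 gives $\mathrm{CL}_P\simeq\delta$ whenever $n\delta\log\delta\preceq\delta$. Part 2, applied to $\mathbb Z^2$ and the snowflake groups of [BBFS], gives $n^\alpha$ for every rational $\alpha\ge4$. What is new relative to [GW] is that these groups are subgroups of products of two hyperbolic groups. As in [B], they embed in some $\mathrm{SL}(d,\mathbb Z)$.

I do not decide whether $\rho_Q\simeq\delta^c_Q$ when $Q$ has unbounded torsion, or whether every standard Dehn function is itself realised by a finitely presented fibre product.

## 2. Areas and diagrams

Implied constants depend only on the fixed groups, maps and presentations. Let $Q=\langle X\mid R\rangle$ be a finite presentation and let $\mathcal N=\ker(F(X)\to Q)$. Put $\mathrm{Area}(a,b)=\mathrm{Area}(ab^{-1})$. This is a bi-invariant distance on $F(X)$, finite exactly when $a=_Qb$.

**Invariance.** Up to $\simeq$, the functions $\rho_Q$ and $\tau_Q$ do not depend on the presentation. Indeed, let $\phi,\psi$ be substitutions translating between two finite presentations. They multiply lengths and areas by bounded factors, and $\mathrm{Area}(\psi\phi(v),v)=O(|v|)$. Hence, for $|u|+|w|\le n$,
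$$\mathrm{Area}(wu^{-p})=O\big(\mathrm{Area}(\phi(w)\phi(u)^{-p})+n|p|+n\big),$$
which proves the claim.

**Comparison with $\delta_Q$ and $\delta_Q^c$.** We have
$$\delta_Q\le\tau_Q\le\rho_Q\le\delta_Q^c. \tag{2}$$
For the first inequality take $u$ empty; the others are immediate. If $u$ has infinite order, then $(u,w)$ contributes equally to $\rho_Q$ and $\delta_Q^c$. If $u$ has order at most $K$, it contributes at most $\delta_Q((K+1)n)+Kn$ to $\delta^c_Q(n)$. So $\rho_Q\simeq\delta^c_Q$ when torsion is bounded, and the last sentence of Theorem A follows from the first.

A *gauge* is a function $c:\mathcal N\to[0,\infty)$ such that $c(1)=0$, $c(v^{-1})=c(v)$, $c(v_1v_2)\le c(v_1)+c(v_2)$, and
$$c(xvx^{-1})\le c(v)+\beta(|v|)\qquad(x\in X^{\pm1})$$
for some non-decreasing $\beta\ge0$. Area is a gauge with $\beta=0$.

A *labelled graph* has edge labels in $X^{\pm1}\cup\{1\}$, and every closed path in it has label in $\mathcal N$. For a closed path $\gamma$, let $\bar c(\gamma)$ be the maximum of $c$ on its label, over all starting points.

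**Lemma 1.** *Let $H\subset S^2$ be a finite connected labelled graph with $E$ edges and faces $f_0,\dots,f_k$. Then*
$$\bar c(\partial f_0)\le\sum_{i\ge1}\bar c(\partial f_i)+E\,\beta(2E).$$

*Proof.* Induct on $E$, the case $E=0$ being trivial. From any starting point, write $\partial f_0=e\gamma$ with $e$ an edge.

Suppose the other side of $e$ is a face $f_i\neq f_0$, with boundary $e\gamma'$. Then $e\gamma=(e\gamma')(\gamma'^{-1}\gamma)$ freely, and $\gamma'^{-1}\gamma$ bounds the merged face of $H-e$. Apply subadditivity and induction.

Otherwise $e$ is a bridge and $\partial f_0=e\gamma_1e^{-1}\gamma_2$. The value of $c$ on this path is at most $\bar c(\gamma_1)+\bar c(\gamma_2)+\beta(2E)$. Apply induction to the two components of $H-e$. ∎

Every non-empty null word $v$ has a *disc*: a labelled cell structure on the closed 2-disc with boundary label $v$ and $O(\mathrm{Area}(v)+|v|)$ edges and 2-cells, each 2-cell having perimeter at most a constant $L$. To obtain it, surround a minimal van Kampen diagram by a collar of squares labelled $x\,1\,x^{-1}\,1$.

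## 3. Proof of Theorem A

We use these standard facts about a torsion-free hyperbolic group [BH, III.Γ.2–3]. Its Dehn function and conjugator length function are at most linear. The centraliser of a non-trivial element is infinite cyclic, undistorted, quasiconvex and malnormal. We also use Bridson's monotonicity result [B, §4.2]: there is $C$ such that
$$|y^r|\le C|y^e|\quad\text{for all }y\text{ and all }0\le r\le e. \tag{3}$$

Since $Q$ is finitely presented, $P$ is finitely generated. Choose an epimorphism $F(X)\to P$ with $X$ finite, and let $\pi_i:F(X)\to G_i$ be its coordinates. We use $X$ to generate each of $P,G_1,G_2,Q$. All areas in this section are taken in $Q$. The linear isoperimetric inequality in $G_i$ gives
$$\pi_ia=\pi_ib\ \Longrightarrow\ \mathrm{Area}(a,b)=O(|a|+|b|). \tag{4}$$

The next lemma is a pointwise form of the distortion theorem [B, Theorem E].

**Lemma 2.** *Let $a=_Qb$ and $Z=(\pi_1a,\pi_2b)\in P$. Then*
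$$|Z|_P=O(|a|+|b|+\mathrm{Area}(a,b)),\qquad \mathrm{Area}(a,b)=O(|a|+|b|+|Z|_P).$$

*Proof.* The function $c(v)=|(\pi_1v,1)|_P$ is a gauge with $\beta=2$, and $|Z|_P\le c(ab^{-1})+|b|$. Applying Lemma 1 to a disc for $ab^{-1}$ gives the first bound. For the second, let $z$ be a geodesic word for $Z$ and apply (4) to the pairs $(a,z)$ and $(z,b)$. ∎

### Upper bounds

This part refines [B, §7]. Suppose $(z_1,z_2)\in P$ conjugates $U=(g_1,g_2)\in P$ to $V=(g_1',g_2')$, where all four coordinates of $U,V$ have length at most $n$.

If $g_2=1$, choose a word of length $O(n)$ that conjugates $g_1$ to $g_1'$ in $G_1$. Read in $P$, it conjugates $U$ to $V$. The case $g_1=1$ is symmetric.

Now assume $g_1,g_2\ne1$, and choose geodesic words $u_i,v_i$ for $g_i,g_i'$. Write $g_i=y_i^{e_i}$, where $y_i$ generates the centraliser and $e_i>0$. The conjugators from $g_i$ to $g_i'$ form a coset $\langle y_i\rangle\gamma_i$ with $|\gamma_i|=O(n)$. By division with remainder and (3),
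$$z_i=g_i^{k_i}\,\pi_i(s_i)$$
for some integer $k_i$ and word $s_i$ of length $O(n)$.

Put $w=s_2s_1^{-1}$. Since $U$ and $(z_1,z_2)$ lie in $P$, we have $w=_Qu_1^{k_1-k_2}$. For any $p$ with $w=_Qu_1^p$, the element $(\pi_1(u_1^ps_1),\pi_2s_2)$ lies in $P$ and conjugates $U$ to $V$. By Lemma 2, the best choice of $p$ gives a conjugator of length
$$O(n+\mathrm{cost}_n(u_1,w)).$$
Hence $\mathrm{CL}_P^{G_1\times G_2}\preceq\rho_Q$.

Suppose moreover that $|U|_P+|V|_P\le n$. Write $a\approx b$ when $\mathrm{Area}(a,b)=O(n)$. Lemma 2 gives $u_1\approx u_2$ and $v_1\approx v_2$, and (4) gives $s_i^{-1}u_is_i\approx v_i$. Therefore
$$wu_1w^{-1}\approx s_2v_1s_2^{-1}\approx s_2v_2s_2^{-1}\approx u_2\approx u_1 .$$
So $\mathrm{Area}([u_1,w])=O(n)$, and $\mathrm{CL}_P\preceq\tau_Q$.

### Lower bounds

If $Q$ is finite, then $\rho_Q(n)=O(n)$ and there is nothing to prove. Assume $Q$ is infinite. Then neither $G_i$ is cyclic, because $f_i$ is not injective.

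We replace $u$ by lifts that have no proper roots and have large translation length. Appending a high power to destroy roots is a familiar device, used for example by Olshanskii and Minasyan. We need a version with linear bounds.

**Lemma 3.** *Let $n\ge1$, $|u|\le n$ and $i\in\{1,2\}$. There is a word $u_i=_Qu$ with $|u_i|=O(n)$ and $\mathrm{Area}(u_i,u)=O(n)$, such that $h=\pi_iu_i$ generates its centraliser and $|h^j|\ge n|j|$ for all $j$.*

*Proof.* Fix $a\in\mathcal N$ with $\pi_ia\ne1$, and let $Y\neq G_i$ be the centraliser of $\pi_ia$. By malnormality we can fix a conjugate $b$ of $a$ with $\pi_ib\notin Y$. Choose $u'\in\{u,ub\}$ with $g=\pi_iu'\notin Y$. Set $u_i=u'a^{Mn}$, where $M$ is a large constant to be chosen. The length and area bounds are clear, and $h\notin Y$.

Since $Y$ is quasiconvex and malnormal, nearest-point projection to a left coset of $Y$ is 1-Lipschitz up to an additive constant, and sends every other left coset to a set of uniformly bounded diameter. So there is $B$ with the following property.

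$(*)$ For every $r\geq 0$, the $r$-neighbourhoods of two distinct left cosets of $Y$ meet in a set of diameter at most $4r+B$.

Rescale the Cayley graph of $G_i$ by $1/n$. The hyperbolicity and quasiconvexity constants do not increase, and $(*)$ still holds. In the rest of the proof, "bounded" means bounded independently of $u,n,M$.

Let $\alpha$ be a geodesic from $\pi_i(a)^{-Mn}$ to $1$. It lies boundedly close to $Y$, and its length $\Lambda$ is at least a fixed positive multiple of $M$. The segment $h\alpha$ starts at $g$, and $d(1,g)$ is bounded. Concatenating the segments $h^j\alpha$ and $h^j[1,g]$, for $j\in\mathbb Z$, gives an $h$-invariant path $\gamma$.

The segments $\alpha$ and $h\alpha$ lie boundedly close to the distinct cosets $Y$ and $gY$. By thinness of triangles and $(*)$, the Gromov products $(x\mid x')_1$ with $x\in\alpha$, $x'\in h\alpha$ are bounded. So every subpath of $\gamma$ of length at most $\Lambda$ is geodesic up to a bounded additive error. By the local-to-global principle for quasigeodesics [CDP, Ch. 3], for large $M$ the path $\gamma$ is a $(\lambda,\lambda)$-quasigeodesic with $\lambda$ bounded. Thus, for large $M$ and $j\ne0$,
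$$d(1,h^j)\ge|j|\Lambda/\lambda-\lambda\ge|j|.$$
In the original metric this says $|h^j|\ge n|j|$.

Let $y$ commute with $h$. Then $y\gamma$ is at finite, hence bounded, Hausdorff distance from $\gamma$. As $\gamma$ is a quasigeodesic, $y\alpha$ is covered by bounded neighbourhoods of a bounded number $J$ of the segments $h^j\alpha$. One of these neighbourhoods contains a subset of $y\alpha$ of diameter at least $\Lambda/J$. For large $M$, property $(*)$ forces $yY=h^jY$. So $h^{-j}y$ lies in $Y$ and commutes with $h\notin Y$. By malnormality, $y=h^j$. ∎

Let $|u|+|w|\le n$ with $w\in\langle u\rangle$ in $Q$. Take $u_1,u_2$ from Lemma 3 and set
$$U=(\pi_1u_1,\ \pi_2u_2),\qquad V=(\pi_1u_1,\ \pi_2(w^{-1}u_2w)).$$
Both lie in $P$ and have length $O(n)$ in $G_1\times G_2$. By Lemma 2,
$$|U|_P+|V|_P=O(n+\mathrm{Area}([u,w])). \tag{5}$$

The conjugators from $U$ to $V$ in $G_1\times G_2$ are exactly the elements
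$$Z=(\pi_1(u_1^j),\ \pi_2(u_2^kw)),\qquad j,k\in\mathbb Z.$$
Such an element lies in $P$ if and only if $w=_Qu^{j-k}$. In particular, $U$ and $V$ are conjugate in $P$.

Let $Z\in P$ be any conjugator. Its coordinates give $|Z|_P\ge n|j|$ and $|Z|_P\ge n|k|-n$. Hence $n(|j|+|k|)\le2|Z|_P+n$, and Lemma 2 gives
$$\mathrm{Area}(u_1^j,u_2^kw)=O(|Z|_P+n).$$
Replacing each $u_i$ by $u$ costs area $O(n(|j|+|k|))$. Therefore
$$\mathrm{cost}_n(u,w)\le \mathrm{Area}(u^j,u^kw)+n|j-k|=O(|Z|_P+n).$$
This proves $\rho_Q\preceq \mathrm{CL}_P^{G_1\times G_2}$. Together with (5), it proves $\tau_Q\preceq \mathrm{CL}_P$. Theorem A follows. ∎

## 4. Proof of Theorem B

The word $wu^{-p}$ can have length of order $n^2$, which is the source of the bound $\delta_Q(n^2)$ in [B]. In the definition of $\tau_Q$, however, $u$ and $w$ span a torus of area $O(n)$. We use this torus to homotope $wu^{-p}$ to a loop of length $O(n)$. The method is a discrete coarea argument, in the spirit of systolic geometry.

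**Proposition 4.** *Fix $Q$ and an integer $K\geq 1$. There is $C$ with the following property. If $|u|+|w|+\mathrm{Area}([u,w])\le n$, $w=_Qu^p$, and $|u^k|_Q\ge|k|/K$ for all $k$, then $|p|\le Kn$ and*
$$\mathrm{Area}(wu^{-p})\le\delta_Q(Cn)+Cn^2 .$$

*Proof.* We have $|p|\le K|w|_Q\le Kn$. The case $p=0$ is trivial. Inverting $u$ if necessary, assume $p\ge1$.

**The cylinder.** Take a disc $D$ for $[u,w]$, with $E=O(n)$ edges. Identify it with the unit square so that the horizontal sides read $u$ from left to right and the vertical sides read $w$ upwards. Tile $\mathbb R^2$ by its integer translates. Reading labels along paths from the origin defines a map $q$ from the vertices to $Q$, and
$$q(x+(i,j))=u^{i+pj}q(x).$$
So $q$ descends to the cylinder $T=\mathbb R^2/\mathbb Z(-p,1)$.

Let $\sigma$ be translation by $(1,0)$. The cylinder is tiled by the images $D_k$ of the squares $\sigma^kD$, for $k\in\mathbb Z$. Let $\gamma_k$ be the loop that climbs from $(k,0)$ to $(k,1)\sim(k+p,0)$ and returns along the horizontal axis. It is an embedded essential circle with label $wu^{-p}$.

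The segment $[i,i+1]$ of the horizontal axis has $D_i$ above it and $D_{i-p}$ below it. Therefore $\gamma_k$ separates the tiles of index at least $k$ from the other tiles.

Attach a 2-cell, the *cap*, to the half-cylinder $\bigcup_{k\ge0}D_k$ along $\gamma_0$. The result is a plane $\Pi$. For $m>p$, the closed disc in $\Pi$ bounded by $\gamma_m$ consists of the cap and $D_0,\dots,D_{m-1}$.

**A height function.** Following McShane's formula for Lipschitz extensions, define
$$h(g)=\min_{k\in\mathbb Z}\big(k+K\,d_Q(u^k,g)\big)\qquad(g\in Q).$$
Since $K\,d_Q(u^k,g)\ge|k|-K|g|$, the minimum exists, and $|h(g)|\le K|g|$. The function $h$ is integer-valued and $K$-Lipschitz, and $h(ug)=h(g)+1$.

Call $h(q(x))$ the *height* of a vertex $x$. Applying $\sigma$ raises height by one, and the vertices of $D_k$ have heights in $[k-KE,\,k+KE]$.

**A short circle.** Put $M=p+KE$ and $m=M+KE+1=O(n)$. All vertices of $\gamma_0$ have height at most $M$. Let $\mathcal B$ consist of the 2-cells of $\Pi$ that have a vertex of height at most $M$. It includes the cap, and all its cells lie in the disc bounded by $\gamma_m$.

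Let $\partial\mathcal B$ be the set of edges with a cell of $\mathcal B$ on exactly one side. Such an edge lies on a cell outside $\mathcal B$, so its endpoints have height greater than $M$. It therefore does not lie on the cap. It does lie on a cell of $\mathcal B$, which must have perimeter at most $L$. So its endpoints have heights in $(M,M+KL]$.

There are at most $E$ orbits of edges of $T$ under $\sigma$. Each contains exactly $KL$ edges whose initial vertex has height in $(M,M+KL]$. Hence
$$|\partial\mathcal B|\le KLE .$$

The set $\partial\mathcal B$ is a mod 2 cycle, so it is an edge-disjoint union of embedded circles. A generic ray from the interior of the cap to infinity crosses $\partial\mathcal B$ an odd number of times. So one of these circles, $\gamma$, encloses the cap.

The disc bounded by $\gamma$ lies in the disc bounded by $\gamma_m$. Apart from the cap, it therefore has $O(mE)=O(n^2)$ cells, each with a label of bounded area. Apply Lemma 1 to its 1-skeleton, with $c=\mathrm{Area}$ and with the cap as $f_0$. The exterior face has boundary $\gamma$, so
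$$\mathrm{Area}(wu^{-p})\le\delta_Q(KLE)+O(n^2).\qquad ∎$$

*Proof of Theorem B.* By Theorem A, it suffices to compute $\tau_Q$. Consider a pair $(u,w)$ in the definition of $\tau_Q(n)$. If $u$ has order at most $K$, its cost is at most $\delta_Q((K+1)n)+Kn$. Otherwise Proposition 4 bounds its cost by $\delta_Q(Cn)+(C+K)n^2$. Thus $\tau_Q\preceq\delta_Q+n^2$.

Conversely, $\delta_Q\le\tau_Q$ by (2). Fix a word $u$ of infinite order and let $w=u^m$. Then $[u,w]$ is freely trivial and $\mathrm{cost}_n(u,w)=nm$. Taking $m=\lfloor n/|u|\rfloor-1$ gives $\tau_Q\succeq n^2$. ∎

**Example: intrinsic and relative conjugator length differ.** Let $Q=\mathbb Z^2=\langle x,y\mid[x,y]\rangle$. Theorem B gives $\mathrm{CL}_P\simeq n^2$. Take $u=[x^n,y^n]x$ and $w=x^n$. Then $p=n$, and the loop $wu^{-n}$ encloses signed area $\pm n^3$. By Theorem A, $\mathrm{CL}_P^{G_1\times G_2}\succeq n^3$.

**Example: Theorem B needs a hypothesis on cyclic subgroups.** Let $Q$ be the 5-dimensional integral Heisenberg group. It is torsion-free and has quadratic Dehn function [A]. Take the central generator $u=z=[x,y]$ and $w=[x^n,y^n]=_Qz^{n^2}$. Then $\mathrm{Area}([u,w])=O(n)$ and $p=n^2$. By Theorem A, $\mathrm{CL}_P\succeq n^3$.

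## 5. Proof of Theorem C

We use two known results. The Rips construction [R] expresses any finitely presented group as the quotient of a torsion-free hyperbolic group by a finitely generated normal subgroup. The 1-2-3 Theorem [BBMS] says that the associated fibre product is finitely presented if the quotient has type $\mathrm F_3$. By Theorem B, it therefore suffices to construct UQC groups of type $\mathrm F_3$ whose Dehn functions satisfy the bounds in Theorem C. Such groups are not hyperbolic, so the Rips epimorphisms onto them are not injective.

Let $Q$ have type $\mathrm F_3$, with $\delta_Q\simeq\delta\succeq n^2$. Take a Rips epimorphism $G\to Q$, and let $P_0<\Gamma=G\times G$ be its finitely presented fibre product. Let $X$ be a finite generating set of $G$, and take a finite presentation $Q=\langle X\mid R\rangle$.

For a word $v$ over $X$, let $v'$ and $v''$ be its copies in the two factors of $\Gamma$. Then $P_0$ is generated by $S=\{x'x'':x\in X\}\cup\{r':r\in R\}$. Define
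$$Q_l=\langle\Gamma,t_1,\dots,t_l\mid[t_j,z]=1\ \ (z\in S,\ j\le l)\rangle\qquad(l=1,2),$$
$$Q^\ddagger=\langle Q_2,s\mid s^{-1}t_1s=t_1,\ s^{-1}t_2s=t_2t_1\rangle .$$

The group $Q_1$ is Bridson's $Q^\dagger$. By [B, Proposition D], it has UQC, is of type $\mathrm F_3$, and satisfies $n\delta\preceq\delta_{Q_1}\preceq n\delta^2$. We first improve this upper bound.

Put $\Delta(m)=\delta_Q(m)+m^2+2$. For some $C$ we have $\Delta(m)=O(\delta(Cm))$ for $m\ge1$.

### Filling with planar separators

**Lemma 5.** *Let $z$ be a word of length at most $m$ in the generators of $\Gamma$ that represents an element of $P_0$. Let $\eta$ be a word of length $\mu\ge1$ in the $t_j^{\pm1}$. Then*
$$\mathrm{Area}_{Q_l}([\eta,z])=O\big(\Delta(m)(\mu+\log\Delta(m))\big).$$

*Proof.* **Step 1: a gauge.** Write $\|z\|=\mathrm{Area}_{Q_l}([\eta,z])$. This quantity is subadditive, invariant under inversion, and at most $\mu$ on $S$. If $z_1=_\Gamma z_2$, then $\|z_1\|\le\|z_2\|+2\,\mathrm{Area}_\Gamma(z_1,z_2)$.

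For $v\in\mathcal N$ put $c(v)=\|v'\|$. The words $x'^{\pm1}v'x'^{\mp1}$ and $(x'x'')^{\pm1}v'(x'x'')^{\mp1}$ differ by at most $|v|+2$ commutation relations of $\Gamma$. Hence $c$ is a gauge with $\beta(\ell)=2\mu+2\ell+4$. On the finitely many null words of length at most $L$, we have $c=O(\mu)$.

Using $O(m^2)$ commutations, rewrite $z$ first as $a'b''$ and then as $(ab^{-1})'\hat b$. Here $\hat b$ is obtained from $b$ by the substitution $x\mapsto x'x''$. Since $\|\hat b\|\le\mu m$, it remains to bound $c(v)$ for a null word $v$ with $0<|v|\le m$. Take a disc $D\subset\mathbb R^2$ for $v$, with $A=O(\Delta(m))$ two-cells.

**Step 2: a subdivision inequality.** For a set $Z$ of 2-cells, let $\Sigma_Z$ be the surface obtained by taking the corresponding polygons and gluing two sides whenever they are the same edge of $D$. Shrinking slightly away from the unglued sides embeds $\Sigma_Z$ in the plane. Let $b(Z)$ be the number of unglued sides.

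Call a boundary circle of a planar surface *outer* if the surface lies locally on its bounded side, and *inner* otherwise. Summing over the boundary circles of $\Sigma_Z$, put
$$\Psi(Z)=\sum_{\gamma\text{ outer}}\bar c(\gamma)-\sum_{\gamma\text{ inner}}\bar c(\gamma).$$

Suppose $Z$ is partitioned into sets $Z_i$, with $\kappa$ edges lying between different parts. Put $E=b(Z)+\kappa$. We claim that
$$\Psi(Z)\le\sum_i\Psi(Z_i)+E\,\beta(2E). \tag{6}$$

Let $H\subset\Sigma_Z$ be the graph formed by $\partial\Sigma_Z$ and these $\kappa$ edges. The boundary circles of a regular neighbourhood of $H$ in the plane correspond bijectively to those of $\Sigma_Z$ together with those of all the $\Sigma_{Z_i}$. A circle coming from $\Sigma_Z$ keeps its type, outer or inner. A circle coming from some $\Sigma_{Z_i}$ changes type. Apply Lemma 1 to each component of $H$, with its unbounded face as $f_0$. Summing gives (6).

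**Step 3: recursion.** We subdivide as in nested dissection. By the Lipton–Tarjan theorem [LT], a planar graph with $N$ vertices and non-negative vertex weights has a separator of at most $2\sqrt{2N}$ vertices, whose complement splits into two non-adjacent sets, each with at most $2/3$ of the total weight.

Apply this twice to the dual graph of $Z$: once with unit weights, and once weighting each cell by its number of unglued sides. Set aside the cells of both separators as singletons. Intersecting the two splittings divides the remaining cells into sets $Z_1,\dots,Z_4$. Let $b_i$ count the unglued sides of $\Sigma_Z$ on cells of $Z_i$. Then
$$|Z_i|\le\tfrac23|Z|,\quad b_i\le\tfrac23b(Z),\quad \sum b_i\le b(Z),\quad b(Z_i)\le b_i+\kappa,\quad \kappa=O(\sqrt{|Z|}).$$

Start with all the cells of $D$ and repeat on each non-empty $Z_i$, until every cell has been set aside. Call the sets that were split *nodes*, and write $E_Z=b(Z)+\kappa$ at the node $Z$. A singleton has $\Psi\le O(\mu)$. So (6) gives
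$$c(v)=O\Big(\mu A+\mu\sum_ZE_Z+\sum_ZE_Z^2\Big), \tag{7}$$
where the sums run over nodes.

Let $e\in\{3/2,2\}$. Then $\sum_i b_i^e\le(2/3)^{e-1}b(Z)^e\le0.82\,b(Z)^e$. Since $(x+y)^e\le1.1\,x^e+O(y^e)$ for $x,y\ge0$, we obtain
$$\sum_i b(Z_i)^e\le0.91\,b(Z)^e+O(|Z|^{e/2}).$$
Sum this over all nodes. The root has $b\le m$, so
$$\sum_ZE_Z^e=O\Big(m^e+\sum_Z|Z|^{e/2}\Big).$$

The nodes containing a given cell have geometrically decreasing sizes. Therefore
$$\sum_Z|Z|=O(A\log2A),\qquad\sum_Z|Z|^{3/4}=\sum_{\text{cells }f}\ \sum_{Z\ni f}|Z|^{-1/4}=O(A).$$
It follows that $\sum E_Z\le\sum E_Z^{3/2}=O(\Delta(m))$ and $\sum E_Z^2=O(\Delta(m)\log\Delta(m))$. Substituting in (7) proves the lemma. ∎

**Lemma 6.** *A null word in $Q_l$ with $m\ge1$ letters from $\Gamma$ and $k$ letters $t_j^{\pm1}$ has area $O\big(\Delta(m)(k+m\log\Delta(m))\big)$. If $m=0$, the word is freely trivial.*

*Proof.* The $t_j$ generate a free group, which settles the case $m=0$. Otherwise, freely reduce each maximal block of $t$-letters. A *pinch* is a subword $t_j^{\epsilon}zt_j^{-\epsilon}$, where $\epsilon=\pm1$ and $z$ is a $\Gamma$-word representing an element of $P_0$. By Britton's lemma, there is a pinch as long as any $t$-letter remains.

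Extend a pinch to a subword $\eta z\eta^{-1}$ with the $t$-word $\eta$ as long as possible, and replace this subword by $z$ using Lemma 5. If neither adjacent block vanishes, this destroys one pinch and creates none. If a block vanishes, the number of blocks falls and the number of pinches does not rise.

There are initially at most $m+1$ blocks and $m$ pinches, so there are at most $2m+1$ steps. The lengths of the words $\eta$ sum to at most $k/2$. What remains is a null word of length $m$ in $\Gamma$, which has area $O(m^2)$. Adding the costs gives the bound. ∎

Lemma 6 gives $\delta_{Q_1}(n)\preceq n\,\delta(n)\log\delta(n)$. This proves part 1 of Theorem C.

### The group $Q^\ddagger$

For part 2, we may assume $\delta$ is superadditive and $\delta\preceq2^n$. We show that $Q^\ddagger$ has type $\mathrm F_3$, has UQC, and has Dehn function $\simeq n^2\delta(n)$.

Let $F=\langle t_1,t_2\rangle$, $W=P_0\times F$ and $B=F\rtimes\langle s\rangle$. Then
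$$Q^\ddagger=\Gamma*_{P_0}W*_FB .$$
Let $\mathcal T$ be the Bass–Serre tree of this splitting.

**Type $\mathrm F_3$.** The group $Q^\ddagger$ is obtained from $\Gamma$, which has type $\mathrm F_3$, by three HNN extensions along finitely presented subgroups. So it has type $\mathrm F_3$.

**UQC.** Setting $s_1=st_1^{-1}$ gives
$$B=\langle s,s_1,t_2\mid[s,s_1]=1,\ t_2^{-1}st_2=s_1\rangle.$$
The presentation complex is a non-positively curved square complex. So $B$ is a torsion-free CAT(0) group, and $\Gamma\times B$ has UQC [B, §4.1].

The natural homomorphism $Q^\ddagger\to\Gamma\times B$ is Lipschitz and is injective on every vertex stabiliser of $\mathcal T$. This gives the UQC inequality for non-trivial elliptic elements. If $g$ is hyperbolic on $\mathcal T$, then $g^k$ moves every vertex a distance at least $|k|$. Orbit maps are Lipschitz, so the inequality holds for these elements too.

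**Upper bound.** Take a null word of length $n$. While it contains $s^{\pm1}$, Britton's lemma provides a subword $s^{\mp1}zs^{\pm1}$, where $z$ is a word in the generators of $Q_2$ that represents an element of $F$. Let $\bar z$ be $z$ with its $\Gamma$-letters deleted. Killing $\Gamma$ retracts $Q_2$ onto $F$, so $z=\bar z$ in $Q_2$. Replace $z$ by $\bar z$ using Lemma 6. Then remove the two $s$-letters using $|\bar z|$ relations.

Each step preserves the number of $t_2$-letters and adds at most $n$ letters $t_1^{\pm1}$. There are at most $n/2$ steps, so the word always has $O(n^2)$ $t$-letters. When no $s$-letter remains, apply Lemma 6 once more.

Each $\Gamma$-letter is involved in only one application of Lemma 6. So the total area is
$$O\Big(n^3+\sum_j\Delta(m_j)\big(n^2+m_j\log\Delta(m_j)\big)\Big),\qquad m_j\ge1,\quad\sum_jm_j\le n.$$
Since $\delta\preceq2^n$, we have $m_j\log\Delta(m_j)=O(n^2)$. Superadditivity gives $\sum_j\Delta(m_j)=O(\delta(Cn))$. Hence $\delta_{Q^\ddagger}\preceq n^2\delta(n)$.

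**Lower bound.** Use a finite presentation of $Q^\ddagger$ in which every relator is a word in generators lying in one of $\Gamma$, $W$, $B$. The neighbours of the vertex $W$ in $\mathcal T$ are the cosets $f\Gamma$ ($f\in F$) and $pB$ ($p\in P_0$). Define $\xi,\zeta:Q^\ddagger\to\mathbb N$ by
$$(\xi(g),\zeta(g))=\begin{cases}(|p|_{P_0},\,|f|_F)&\text{if }g=pf\in W,\\ (0,\,|f|_F)&\text{if the geodesic from }W\text{ to }gW\text{ passes through }f\Gamma,\\ (|p|_{P_0},\,0)&\text{if it passes through }pB.\end{cases}$$
Then $\zeta$ is constant on each left coset of $\Gamma$, and $\xi$ is constant on each left coset of $B$. Both are constant on each left coset of $W$ other than $W$. On $W$, both are Lipschitz for its own word metric.

For a loop $g_0,\dots,g_N=g_0$ in the Cayley graph, put
$$I=\sum_i\tfrac12\big(\xi(g_i)+\xi(g_{i+1})\big)\big(\zeta(g_{i+1})-\zeta(g_i)\big).$$
Each summand changes sign when its edge is reversed, so $I$ is additive over the cells of a van Kampen diagram. Also, $I$ is unchanged if a constant is added to $\xi$. Hence $I$ vanishes on a relator loop along which $\xi$ or $\zeta$ is constant, and it is uniformly bounded on relator loops in $W$. This covers all relator loops, so $|I|=O(\mathrm{Area})$ for every loop.

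Let $z$ be a $\Gamma$-word of length at most $n$ representing $p\in P_0$. Let $\theta=s^{-n}t_2^ns^n$, which represents the element $(t_2t_1^n)^n\in F$ of length $n(n+1)$. Consider the loop $z\theta z^{-1}\theta^{-1}$ based at $1$, which has length at most $8n$. On its first and third sides $\zeta$ is constant. On its fourth side $\xi=0$. On its second side $\xi=|p|_{P_0}$, while $\zeta$ goes from $0$ to $n(n+1)$. So
$$I=n(n+1)\,|p|_{P_0}.$$

By Lemma 2, the distortion of $P_0$ in $\Gamma$ is equivalent to $\delta_Q$. Maximising over $z$ gives $\delta_{Q^\ddagger}\succeq n^2\delta(n)$. This completes the proof of Theorem C. ∎

## References

[A] D. Allcock, *An isoperimetric inequality for the Heisenberg groups*, Geom. Funct. Anal. 8 (1998).

[B] M. R. Bridson, *Conjugacy in fibre products, distortion, and the geometry of cyclic subgroups*, arXiv:2507.17598.

[BBFS] N. Brady, M. R. Bridson, M. Forester, K. Shankar, *Snowflake groups, Perron–Frobenius eigenvalues and isoperimetric spectra*, Geom. Topol. 13 (2009).

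[BBMS] G. Baumslag, M. R. Bridson, C. F. Miller III, H. Short, *Fibre products, non-positive curvature, and decision problems*, Comment. Math. Helv. 75 (2000).

[BH] M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BR] M. R. Bridson, T. R. Riley, *Groups with fast-growing conjugator length functions*, arXiv:2512.23674.

[BRS] M. R. Bridson, T. R. Riley, A. W. Sale, *Conjugator length in finitely presented groups*, arXiv:2607.20401.

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[DV] J. Deré, K. Vandermeersch, *Conjugator length in nilpotent groups*, arXiv:2609.14190.

[GM] J. García-Mejía, M. Migliorini, *Conjugator length of Bestvina–Brady groups*, arXiv:2611.05619.

[GMO] G. Goffer, M. Mihaila, D. Osin, *Conjugator length in finitely generated groups*, arXiv:2609.11880.

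[GW] C. Gillis, F. Wagner, *Conjugator length in finitely presented groups*, arXiv:2601.08053.

[LT] R. J. Lipton, R. E. Tarjan, *A separator theorem for planar graphs*, SIAM J. Appl. Math. 36 (1979).

[R] E. Rips, *Subgroups of small cancellation groups*, Bull. London Math. Soc. 14 (1982).

[V] L. Vandeputte, *The spectrum of conjugator length functions*, arXiv:2609.09968.
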